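\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setenumerate{label=(\roman*)}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lr}[1]{\mathcal{L}_r(#1)}
\DeclareMathOperator{\id}{id}

\title[An elementary proof of Wickstead's conjecture]{An elementary
proof of Wickstead's conjecture on positive projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a positive projection with constant diagonal $\alpha>0$ on a
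non-zero Dedekind complete vector lattice. Mu\~noz-Lahoz confirmed
Wickstead's conjecture that $1/\alpha$ is an integer, deducing it from
a theorem about projections on $C(K)$. We give a one-page,
self-contained proof of that theorem which involves no measures, no
topology and no limits. It shows that $1/\alpha$ is the largest
possible number of disjoint positive functions having the same non-zero
image under $P$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Question 7.3]{W-two}, A.\ W.\ Wickstead asked for which
numbers $\alpha\ge0$ there is a positive projection $P$, on a non-zero
Dedekind complete Banach lattice $X$, such that $\alpha\id_X$ is the
largest central operator below $P$. Such a projection is said to have
constant diagonal $\alpha$. He showed that in finite dimensions only
$0$ and the numbers $1/n$, $n\in\N$, can occur, and conjectured that
the same is true in general. The question comes from the problem of
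representing Banach lattice algebras by regular operators
\cite[Question 5.3]{W-questions}.

D.\ Mu\~noz-Lahoz \cite{ML} proved the conjecture and used it to solve
the representation problem in the negative. Both results rest on his
main theorem, which concerns projections on $C(K)$ and is reproduced
below as Theorem~\ref{thm:main}. His proof, which has been formalized
in Lean (see also \cite[Section 2.2]{ML-lean}), is the only one we know
of. It takes ten lemmas and studies the measures $P^*\delta_t$. An
analysis of invariant bands in the dual of $C(K)$ shows that their sets
of atoms are finite and partition $K$. A covering argument then removes
their continuous parts. Finally, a density lemma and weak$^*$
continuity determine the masses in a set of atoms of maximal size.

The goal of this paper is to prove the same theorem by a direct count.
Suppose that $\alpha>0$ and that $f_1,\dots,f_n$ are disjoint positive
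functions with the same image $u\ne0$ under $P$. Then
\[
w=u-\alpha(f_1+\dots+f_n)
\]
is positive and $Pw=(1-n\alpha)u$, so $n\alpha\le1$. We show that, when
$n$ is as large as possible, $w$ is disjoint from every $f_i$. This
forces $n\alpha=1$, since otherwise a multiple of $w$ could be added to
the list. Only the pointwise algebra and lattice operations are needed,
and no outside result is invoked.

Section~\ref{sec:main} contains the whole proof. For completeness,
Sections~\ref{sec:conj} and~\ref{sec:rep} deduce Wickstead's conjecture
and the existence of non-representable algebras, by shortened versions
of the reductions in \cite{ML}.

\subsection{Earlier ideas}

Lemma~\ref{lem:avg} is a case of the classical averaging identity of
Kelley \cite{Kelley} and Seever \cite{Seever}. We include its proof,
whose first step is the usual argument that the range of a strictly
positive projection is a sublattice (cf.\ \cite[Lemma 5.43]{AA}).
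Passing to a configuration of maximal size is an idea taken from
\cite[Lemma 2.11]{ML}, where it is applied to sets of atoms. The
inequality $\alpha\id\le P$ is the finite index condition of Pimsner
and Popa \cite{PP}, and Pavlov and Troitsky \cite[Theorem 1.1]{PT}
showed that conditional expectations on $C(K)$ satisfying it give rise
to branched coverings. That theory offers another way to obtain the
finite sets of \cite{ML}, after which their masses still have to be
computed. Our argument bypasses both steps. To our knowledge, the count
of disjoint functions and its combination with Lemma~\ref{lem:inj} are
new.

\subsection{Preliminaries and notation}

Scalars are real and $\N=\{1,2,\dots\}$. We write $\one$ for the unit
of $C(K)$, $M_h$ for the operator of multiplication by $h$, and $fC(K)$
for the set $\{fg:g\in C(K)\}$. A function $f$ is \emph{positive} if
$f\ge0$, and $f,g$ are \emph{disjoint} if $fg=0$.

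The remaining notions are not used until Section~\ref{sec:conj}; see
\cite{AB} for background. If $X$ is a Dedekind complete vector lattice,
then the regular operators on $X$ form a vector lattice $\Lr X$. In
particular, the Riesz--Kantorovich formula \cite[Theorem 1.18]{AB}
gives, for every positive operator $T$,
\begin{equation}\label{eq:RK}
(T\wedge\id_X)e=\inf\{\,Ty+(e-y):0\le y\le e\,\}\qquad(e\in X_+).
\end{equation}
The \emph{central} operators are the members of the ideal generated by
$\id_X$.

\begin{defn}
A positive operator $P$ on $X$ has \emph{constant diagonal}
$\alpha\ge0$ if $(P-\alpha\id_X)\wedge\id_X=0$.
\end{defn}

This agrees with the description above: it says that $P-\alpha\id_X$ is
positive and dominates no non-zero positive central operator.

\section{The main theorem}\label{sec:main}

We prove \cite[Theorem 2.1]{ML} under its original hypotheses.

\begin{thm}\label{thm:main}
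Let $P$ be a positive projection on $C(K)$ that fixes $\one$, where $K$
is a non-empty compact Hausdorff space. Assume that $\alpha\ge0$ has
the following properties:
\begin{enumerate}
\item $\alpha f\le Pf$ for every positive $f\in C(K)$;
\item $\|h\|_\infty\le\alpha$ whenever $0\le M_h\le P$.
\end{enumerate}
Then $\alpha\in\{0\}\cup\{1/n:n\in\N\}$.
\end{thm}

Throughout the proof we may, and do, assume that $\alpha>0$.

\begin{lem}\label{lem:avg}
If $Pu=u$, then $P(uf)=uPf$ for every $f\in C(K)$.
\end{lem}
\begin{proof}
Fix $t\in K$ and put $c=u-u(t)\one$. Since $Pc=c$, the function
$d=P|c|-|c|$ is positive. By (i), $\alpha d\le Pd=0$, so $P|c|=|c|$.
Hence
\[
|P(uf)-u(t)Pf|=|P(cf)|\le\|f\|_\infty P|c|=\|f\|_\infty|c|,
\]
and the right-hand side vanishes at $t$.
\end{proof}

Hypothesis (ii) enters only through the next lemma.

\begin{lem}\label{lem:inj}
If $f\ge0$ and $P$ is injective on $fC(K)$, then $f\,(Pf-\alpha f)=0$.
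\end{lem}
\begin{proof}
After scaling, $f\le\one$. Let $T=P-\alpha\id$, a positive operator,
and let $g\ge0$. By Lemma~\ref{lem:avg}, $P$ sends both $fg\,Pf$ and
$f\,P(fg)$ to $Pf\cdot P(fg)$, so these two members of $fC(K)$ are
equal. Subtracting $\alpha f^2g$ from each gives
\[
0\le(f\,Tf)\,g=f\,T(fg)\le Tg.
\]
Thus $h=\alpha\one+f\,Tf$ satisfies $0\le M_h\le P$. As $f\,Tf\ge0$,
(ii) forces $f\,Tf=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a list $f_1,\dots,f_n$ of pairwise disjoint positive functions
\emph{balanced} if they all have the same image $u\ne0$ under $P$. For
instance, the single function $\one$ forms a balanced list. Given a
balanced list, put
\[
w=u-\alpha(f_1+\dots+f_n),\qquad\text{so that}\qquad Pw=(1-n\alpha)u.
\]
The $f_i$ are disjoint and $\alpha f_i\le u$ by (i), so $w\ge0$.
Therefore $n\alpha\le1$, and we can fix a balanced list whose length
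$n$ is as large as possible.

We claim that $P$ is injective on each $f_iC(K)$. By symmetry, take
$i=1$. Let $r\in f_1C(K)$ satisfy $Pr=0$, and put $v=P(r^+)=P(r^-)$.
The $n+1$ functions
\[
ur^+,\quad ur^-,\quad vf_2,\quad\dots,\quad vf_n
\]
are positive and pairwise disjoint, and by Lemma~\ref{lem:avg} they all
have image $uv$. Maximality of $n$ gives $uv=0$. By (i),
$0\le\alpha^2f_1r^\pm\le uv$, so $r$ vanishes wherever $f_1\ne0$. Being
a multiple of $f_1$, it also vanishes elsewhere. This proves the claim.

Lemma~\ref{lem:inj} now yields $f_iw=f_i(Pf_i-\alpha f_i)=0$ for every
$i$. If $n\alpha<1$, then $f_1,\dots,f_n,\,w/(1-n\alpha)$ is a longer
balanced list, which is impossible. Hence $n\alpha=1$.
\end{proof}

\begin{rem}
The topology of $K$ played no role. The proof applies word for word to
any algebra of bounded real functions on a non-empty set that contains
the constants and is closed under $f\mapsto|f|$, whether or not it is
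complete.
\end{rem}

The standard examples show that no further value can be excluded.

\begin{example}
On $K=\{1,\dots,n\}$, the matrix with all entries $1/n$ satisfies the
hypotheses with $\alpha=1/n$, and the coordinate vectors form a longest
balanced list. On $K=[0,1]$, the projection
$Pf=\bigl(\int_0^1f\bigr)\one$ satisfies them with $\alpha=0$.
\end{example}

\section{Wickstead's conjecture}\label{sec:conj}

We use Kakutani's theorem \cite{Kakutani} in the following form: if $X$
is a Dedekind complete vector lattice and $0<e\in X$, then the ideal
$I_e$ generated by $e$ is lattice isomorphic to $C(K)$, for some
non-empty compact Hausdorff space $K$, with $e$ corresponding to
$\one$.

\begin{cor}[{\cite[Corollary 3.1]{ML}}]\label{cor:wickstead}
If a positive projection $P$ on a Dedekind complete vector lattice
$X\ne\{0\}$ has constant diagonal $\alpha$, then
$\alpha\in\{0\}\cup\{1/n:n\in\N\}$.
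\end{cor}
\begin{proof}
Suppose $\alpha>0$, and write $T=P-\alpha\id_X\ge0$. Take $x>0$ and put
$e=Px\ge\alpha x>0$. Since $Pe=e$, the ideal $I_e=C(K)$ is invariant,
and the restriction of $P$ to it is a positive projection that fixes
$\one$ and satisfies (i) of Theorem~\ref{thm:main}.

To check (ii), let $0\le M_h\le P$ on $C(K)$ and put
$k=(h-\alpha\one)^+$. Then $k\le h\le P\one=\one$. For $0\le y\le e$ we
have $ky=(hy-\alpha y)^+\le Ty$, and therefore
\[
k=ky+k(e-y)\le Ty+(e-y).
\]
By \eqref{eq:RK}, $k\le(T\wedge\id_X)e=0$. Thus
$\|h\|_\infty\le\alpha$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{rem}
At the end of the proof of Theorem~\ref{thm:main} we have $Pw=0$, so
$w=0$ by (i). In other words, $Pf_i=(f_1+\dots+f_n)/n$ for every $i$. A
positive projection with constant diagonal $1/n$ therefore has an
invariant $n$-dimensional sublattice on which it acts as the matrix
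with all entries $1/n$.
\end{rem}

\section{On the representation of Banach lattice algebras}\label{sec:rep}

Let $A$ be a \emph{lattice-ordered algebra}, that is, a vector lattice
and an algebra whose positive cone is closed under products. A
\emph{faithful representation} of $A$ is an injective lattice and
algebra homomorphism $\Phi\colon A\to\Lr X$ with $X$ a Dedekind
complete vector lattice. It need not preserve identities.

\begin{prop}[{\cite[Proposition 4.3]{ML}}]\label{prop:rep}
Let $e\ne0$ and $p$ be positive idempotents of $A$ such that $ep=pe=p$
and $(p-\alpha e)\wedge e=0$, where $\alpha\ge0$. If $A$ has a faithful
representation, then $\alpha\in\{0\}\cup\{1/n:n\in\N\}$.
\end{prop}
\begin{proof}
Put $E=\Phi(e)$, $P=\Phi(p)$ and $T=P-\alpha E$. Then $T\wedge E=0$ and
$TE=T$. The space $Y=E(X)\ne\{0\}$ is a Dedekind complete vector
lattice in the order inherited from $X$, because a non-empty set
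$S\subseteq Y$ that is bounded above in $X$ has supremum $E(\sup S)$ in
$Y$. Since $EP=P$, the operator $P$ restricts to a positive projection
on $Y$.

Let $R=T|_Y\wedge\id_Y$ in $\Lr Y$. As an operator on $X$, $RE$ is
positive and lies below both $T$ and $E$. Hence $RE=0$, and so $R=0$.
This says that $P|_Y$ has constant diagonal $\alpha$, and
Corollary~\ref{cor:wickstead} finishes the proof.
\end{proof}

The following are Wickstead's algebras \cite[Section 7]{W-two}, used in
\cite[Example 4.4]{ML}, written in different coordinates.

\begin{example}
Let $0<\alpha\le1/2$, and let $A=\R^2$ have the coordinatewise order
and standard basis $e,x$. Take $e$ as the identity and set
\[
x^2=\alpha(1-\alpha)e+(1-2\alpha)x,\qquad
\|ae+bx\|=|a|+(1-\alpha)|b|.
\]
Since $x^2\ge0$ and $\|x^2\|=\|x\|^2$, this is a Banach lattice
algebra. The element $p=\alpha e+x$ is a positive idempotent with
$(p-\alpha e)\wedge e=0$. By Proposition~\ref{prop:rep}, $A$ has no
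faithful representation when $1/\alpha\notin\N$, for instance when
$\alpha=2/5$.
\end{example}

\end{document}
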